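# Secret-Key Capacity of Reciprocal MIMO Fading Channels: A Constant-Gap Characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within an additive constant, the secret-key capacity of the two-way non-coherent Rayleigh block-fading channel with any number of antennas at each terminal. The constant depends only on the antenna numbers. It is uniform in the signal-to-noise ratio (SNR), the coherence period $T\ge2$, and the correlation between the forward and reverse channels, including perfect reciprocity. The upper bound allows unlimited public discussion and inputs that adapt within a coherence block. The matching lower bound uses no discussion channel. Training followed by randomness sharing can have a strictly suboptimal pre-log when reciprocity is partial, whereas a two-level scheme with staggered pilots is always optimal to within a constant. We also obtain a constant-gap capacity result for half-duplex terminals with perfect reciprocity.

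## I. Introduction

Two radios can draw a secret key from two physical resources. One is the fading itself, which is nearly the same in both directions. The other is transmitted randomness that an eavesdropper fails to resolve. When the fading is unknown in advance, the two resources compete for the same symbols. The basic question is how the terminals should signal within a coherence block.

Khisti [1], [2] studied this question for single-antenna terminals. He showed that a separation scheme, with training followed by randomness sharing, is optimal in the limit of high SNR and long coherence period, and left a detailed multi-antenna analysis open in [1]. The upper bound in [1] reveals the channel gains to the terminals. It is therefore infinite under perfect reciprocity, and with several antennas it overestimates the pre-log.

For multiple antennas, Andersson, Khisti and Skoglund [3] found the degrees of freedom achieved by training and source emulation, with and without a public channel. Hua [4] found the degrees of freedom of the source created by a prescribed probing scheme (see also [5]). These results concern particular inputs. To our knowledge no matching converse over general protocols was available, even at the level of the pre-log.

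The present paper gives a closed-form expression that is within a constant of the capacity, for all antenna numbers and all degrees of reciprocity. It has three consequences.

- Public discussion and adaptation within a block are together worth at most a constant.
- With perfect reciprocity, the pre-log obtained by full probing in [4] cannot be exceeded by any protocol.
- With partial reciprocity, every separation scheme can lose a fixed fraction of the capacity.

The main obstacle in the converse is feedback. An input may depend on the current channel matrix, so the outputs are not Gaussian given the input block. We bound the output entropy with a causal auxiliary model, which regresses the legitimate output on the eavesdropper's output. The resulting bound splits into a separate integer optimization at each power level.

Among other related works, key agreement by public discussion originates in [6], [7], and its combination with training in [8]. One-way coherent MIMO channels are treated in [9], and one-way channels with $T=1$ in [10]. The pre-log of non-coherent MIMO communication is due to Zheng and Tse [11], with a wiretap counterpart in [12]. Auxiliary output distributions were developed for non-coherent converses in [13], [14], [15]. Our scheme borrows artificial fading at the transmitter from [16], and the multiplication of received signals by local randomness from [17].

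## II. System Model and Main Results

Terminals $A$ and $B$ and the eavesdropper have $n_A,n_B,n_E\ge1$ antennas. At time $t=1,\dots,N$,

$$y_B(t)=H_{AB}x_A(t)+w_B(t),\qquad y_A(t)=H_{BA}x_B(t)+w_A(t),\tag{1}$$

and the eavesdropper observes

$$z_A(t)=G_Ax_A(t)+w_A'(t),\qquad z_B(t)=G_Bx_B(t)+w_B'(t).\tag{2}$$

Call a matrix *standard* if its entries are i.i.d. $\mathcal{CN}(0,1)$. The noises and the matrices $H_{AB},H^\circ,G_A,G_B$ are independent and standard, and

$$H_{BA}^{\mathsf T}=\rho H_{AB}+\sqrt{\delta}\,H^\circ,\qquad \delta=1-\rho^2,\quad \rho\in[0,1].$$

The matrices are redrawn independently every $T\ge2$ symbols. The eavesdropper is given $G_A,G_B$, and no other channel state is revealed. Each terminal satisfies $\frac1N\sum_t\mathbb E\|x(t)\|^2\le P$. With single antennas this is the Rayleigh model of [1].

**Definition 1 (Secret-Key Capacity).** The terminals hold independent private randomness. Each input is a function of its sender's randomness and past observations. At the end, the terminals compute keys $\mathsf k_A,\mathsf k_B$ in a set of size $e^{O(N)}$. We require that $\Pr(\mathsf k_A\ne\mathsf k_B)\to0$, and that the mutual information between $\mathsf k_A$ and the eavesdropper's observations be $o(N)$. The capacity $C$ is the supremum of $\liminf \mathsf H(\mathsf k_A)/N$. We write $C_{PD}$ when the terminals may also exchange public messages, without a rate limit, before and after every channel use. Thus $C\le C_{PD}$.

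Logarithms are natural, $\mathsf H$ is discrete entropy, and $\|\cdot\|$ is the Frobenius norm. Capitals such as $X_A$ and $Y_B$ collect the $T$ columns of one block. The letter $c$ denotes constants that depend only on the antenna numbers and may change from line to line. We use the fact that $\log|p|$ is integrable for a nonzero polynomial $p$ of standard Gaussian variables.

Let

$$L=\log(1+P),\qquad L_1=\min\{L,\log(1/\delta)\},\qquad L_0=L-L_1.$$

Put $\kappa_A(a)=\min\{n_B,(a-n_E)^+\}$, $\kappa_B(b)=\min\{n_A,(b-n_E)^+\}$, and

$$f(a,b)=\kappa_A(a)(T-a)+\kappa_B(b)(T-b).\tag{3}$$

Let $\bar a=\min\{n_A,T\}$ and $s_A=\min\{\kappa_A(n_A),\lfloor (T-n_E)^+/2\rfloor\}$, and define $\bar b,s_B$ symmetrically. Set

$$D_1=\bar a\bar b+f(\bar a,\bar b),\qquad D_0=s_A(T-n_E-s_A)+s_B(T-n_E-s_B).\tag{4}$$

Call the link from $A$ *tied* if $T-n_E=2s_A+1$ and $\kappa_A(n_A)>s_A$, and likewise for $B$. Let $\nu\in\{0,1,2\}$ be the number of tied links. Define

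$$R^*=\frac1T\Big\{D_1L_1+D_0L_0+\nu\log(1+L_0)\Big\}.\tag{5}$$

### A. Upper Bound

**Theorem 1.** For all $P>0$, $T\ge2$ and $\rho\in[0,1]$, we have $C_{PD}\le R^*+c$.

**Remark 1.** Think of $[0,L]$ as a range of power levels. The two channel matrices agree at levels below $L_1$. Each such level supports $D_1$ secret dimensions per block, of which $\bar a\bar b$ come from the fading. Higher levels see unrelated channels and support $D_0$ dimensions. Each term of $D_0$ is the Zheng–Tse expression with both the number of transmit antennas and the coherence period reduced by $n_E$. On a tied link two input ranks are equally good, and the power of one antenna can carry further secret information.

Theorem 1 is proved in Section III.

### B. Lower Bound Without Discussion

**Theorem 2.** For all $P>0$, $T\ge2$ and $\rho\in[0,1]$, we have $C\ge R^*-c$.

Theorem 2 is proved in Section IV. Together the two theorems give our main result.

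**Corollary 1.** Both $C$ and $C_{PD}$ are within $c$ of $R^*$. If $1-\rho^2=P^{-\gamma}$ with $\gamma\in[0,1]$, their common pre-log is

$$\lim_{P\to\infty}\frac{C}{\log P}=\frac{\gamma D_1+(1-\gamma)D_0}{T}.\tag{6}$$

The pre-log is $D_1/T$ for $\rho=1$, and $D_0/T$ for every fixed $\rho<1$.

### C. Half-Duplex Terminals

A protocol is *half-duplex* if at every time at least one of $x_A(t),x_B(t)$ is zero. The schedule may be adaptive.

**Theorem 3.** For $\rho=1$, the half-duplex capacities with and without discussion are within $c$ of $D_{HD}L/T$. Taking $n_A\ge n_B$,

$$D_{HD}=\begin{cases}\max\{ab:\ a+b=T,\ a\le n_A,\ b\le n_B\},&T\le n_A+n_B,\\ n_An_B+\kappa_A(n_A)(T-n_A-n_B),&T>n_A+n_B.\end{cases}$$

The proof is in Section V.

### D. Separation Schemes

In a *separation scheme*, $A$ uses $a\le\bar a$ antennas and sends deterministic pilots in the first $a$ slots, followed by arbitrary random symbols. Terminal $B$ does the same with $b\le\bar b$ antennas. The inputs are non-adaptive, independent between terminals, and i.i.d. across blocks. Pilot and symbol powers may be chosen freely within the power constraint, and unlimited discussion follows.

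**Proposition 1.** If $1-\rho^2=P^{-\gamma}$, the pre-log of any separation scheme is at most

$$\frac1T\max_{a\le\bar a,\ b\le\bar b}\{\gamma ab+f(a,b)\}.\tag{7}$$

For $n_A=n_B=n$, this is strictly less than (6) whenever $0<\gamma<1$ and $n_E+2\le T\le 2n-n_E-2$.

The proof is in Section VI.

### Numerical Comparison

The table lists pre-logs. Its last column is $\gamma n_An_B/T+\kappa_A(n_A)+\kappa_B(n_B)$, the pre-log of the direct multi-antenna extension of the upper bound in [1].

| $(n_A,n_B,n_E,T)$ | $\gamma$ | Separation bound (7) | Capacity (6) | Extension of [1] |
|---|---|---|---|---|
| $(4,4,1,20)$ | 0 | 4.8 | 4.8 | 6 |
| $(3,3,1,3)$ | 0.4 | 1.2 | 1.6 | 5.2 |
| $(8,8,2,8)$ | 0.5 | 4.3125 | 5.125 | 16 |

## III. Proof of Theorem 1

### A. Reduction to Entropies

The first step follows [1], [6], [7]. Consider the mutual information between the terminals' views, conditioned on the eavesdropper's view, in which we include all her channel matrices. It starts at zero. It cannot increase when she receives a public message, $z_A(t)$ or $z_B(t)$, because each of these is generated from her view, one terminal's view and fresh noise. By Fano's inequality and secrecy, it ends at no less than $\mathsf H(\mathsf k_A)-o(N)$.

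Let $\mathcal A_t$ and $\mathcal B_t$ be the terminals' private randomness and outputs before time $t$. Let $\mathcal E_t$ be the eavesdropper's view just after she receives $z_A(t),z_B(t)$. The chain rule gives the increase caused by $y_A(t),y_B(t)$, so that

$$\mathsf H(\mathsf k_A)-o(N)\le\sum_t\Big[h(y_A(t)|\mathcal A_t,\mathcal E_t)+h(y_B(t)|\mathcal B_t,\mathcal E_t)-h(y_A(t),y_B(t)|\mathcal A_t,\mathcal B_t,\mathcal E_t)\Big].\tag{8}$$

We bound the contribution of one block. The *profile* of a matrix $X$ with $T$ columns is the sequence $\alpha_i=\log(1+\lambda_i)$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $XX^\dagger/T$, extended by zeros. Write $(\lambda,\alpha)$ for $X_A$ and $(\mu,\beta)$ for $X_B$.

### B. The Joint Entropy

Given $(\mathcal A_t,\mathcal B_t,\mathcal E_t)$, the inputs up to time $t$ are known. The current matrices $H_{AB},H_{BA}$ enter the likelihood only through the Gaussian densities of earlier outputs in the block. Their posterior is therefore Gaussian, with the covariance it would have if the realized inputs had been fixed in advance.

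It follows that the joint entropies in (8) sum over the block to $\mathbb E\log\det(\pi e\Sigma)$. Here $\Sigma$ is the covariance of $(Y_A,Y_B)$ for fixed inputs, evaluated at the realized inputs. Passing to the singular bases of the inputs gives

$$\det\Sigma=\prod_{i\le n_A}\prod_{j\le n_B}\big(1+T\lambda_i+T\mu_j+\delta T^2\lambda_i\mu_j\big).\tag{9}$$

Each factor is at least $\max\{e^{\alpha_i},e^{\beta_j},\delta e^{\alpha_i+\beta_j}\}$. Hence the sum of the joint entropies is at least

$$\mathbb E\Big[n_B\sum_i\alpha_i+n_A\sum_j\beta_j-\sum_{i,j}\min\{\alpha_i,\beta_j,\log(1/\delta)\}\Big].\tag{10}$$

### C. The Marginal Entropies

Let $\alpha$ be a nonincreasing nonnegative sequence that vanishes after index $\tau$, and let $a(u)=\#\{i:\alpha_i>u\}$. Define

$$\Gamma_{m,r}(\alpha;\tau)=\sum_{i=1}^m\sum_{t=1}^{\tau}\alpha_{\min\{t,r+i\}}=m\sum_i\alpha_i+\int_0^\infty\min\{m,(a(u)-r)^+\}\,(\tau-a(u))\,du.\tag{11}$$

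The second form follows by counting the pairs $(i,t)$ with $\min\{t,r+i\}\le a(u)$.

**Lemma 1.** Let $X$ be a random $n\times T$ matrix with $\mathbb E\|X\|^2<\infty$, profile $\alpha$, and $\tau$ nonzero columns. Let $Y=HX+W$ have $m$ rows and $Z=GX+W'$ have $r\ge0$ rows. Assume that each of $H,G,W,W'$ is standard and that $G$ is independent of $X$. The joint law is otherwise arbitrary. With $\sigma=(\lceil\alpha_{r+i}\rceil)_{i\le m}$,

$$\sum_{t=1}^T h(y(t)\mid y^{t-1},z^t)\le\mathbb E\,\Gamma_{m,r}(\alpha;\tau)+\mathsf H(\sigma)+cT.$$

*Proof.* **Auxiliary model.** Take as parameters a set $\mathcal T\subseteq\{1,\dots,T\}$, an integer $j\ge1$, a unitary matrix $Q$ and a value of $\sigma$. Put $D=\mathrm{diag}(e^{\sigma_i})$ and $S=QDQ^\dagger$. Draw an $m\times r$ matrix $\Psi$ with i.i.d. $\mathcal{CN}(0,e^j)$ entries. Then independently generate $y(t)\sim\mathcal{CN}(\Psi z(t),e^jS)$ for $t\in\mathcal T$, and $y(t)\sim\mathcal{CN}(0,I)$ otherwise.

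Let $q(Y|Z)$ be the mixture in which $\mathcal T$ is uniform, $j$ has probability $2^{-j}$, $Q$ is Haar distributed, and $\sigma$ has its true law $p(\sigma)$. Under $q$, the law of $y^t$ depends on $Z$ only through $z^t$. Thus $q=\prod_tq(y(t)|y^{t-1},z^t)$, and the sum in the lemma is at most $-\mathbb E\log q(Y|Z)$.

We bound $q$ from below at each realization. Keep only the realized $\sigma$ and the set $\mathcal T$ of nonzero columns of $X$. This choice of $\mathcal T$ and the remaining columns cost at most $cT+\|W\|^2$. We delete those columns from now on.

**A regression with small residual.** Padding $X$ with zero rows, and $G,H$ with fresh columns, assume $n\ge r+m$. In the left singular basis of $X$, let $X_1$ be its first $r$ rows and $X_2$ the rest. Write $G=[G_1\ G_2]$ and $H=[H_1\ H_2]$ in this basis. The matrix $G_1$ is standard because $G$ is independent of $X$. Set $\Psi_0=H_1G_1^{-1}$ and $M=H_2-\Psi_0G_2$. Then

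$$\tilde Y:=Y-\Psi_0Z=MX_2+W-\Psi_0W'.$$

Define

$$\theta=(1+\|M\|^2)(1+\|\Psi_0\|^2)(1+\|G\|^2)\Big(1+\frac{\|W\|^2+\|W'\|^2}{T}\Big).$$

Submultiplicativity of the norm gives $\mathbb E\log\theta\le c$, whatever the dependence between $H$ and $X$.

The $i$th eigenvalue of $S_1=I+MX_2X_2^\dagger M^\dagger/T$ is at most $(1+\|M\|^2)e^{\sigma_i}$. Let $S_0=Q_0DQ_0^\dagger$ have the same ordered eigenvectors as $S_1$, so that $S_1\preceq(1+\|M\|^2)S_0$. Since $\mathrm{tr}(\tilde Y^\dagger S_1^{-1}\tilde Y)\le2mT+2\|W-\Psi_0W'\|^2$, we obtain

$$\|\Psi_0\|^2+\mathrm{tr}(\tilde Y^\dagger S_0^{-1}\tilde Y)\le cT\theta.\tag{12}$$

**Cost of the eigenvectors.** Keep the matrices $Q=Q_0e^{E}$, where $E$ is skew-Hermitian and $|E_{ii'}|\le m^{-1}e^{-|\sigma_i-\sigma_{i'}|/2}$. For these, $\|D^{-1/2}ED^{1/2}\|\le1$. Hence $D^{-1/2}e^{-E}D^{1/2}$ has operator norm at most $e$, which gives $S^{-1}\preceq e^2S_0^{-1}$. On $\|E\|\le1$ the exponential map is injective, with Jacobian bounded below. The retained $Q$ therefore have Haar measure at least

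$$c^{-1}\exp\Big(-\sum_{i'<i}(\sigma_{i'}-\sigma_i)\Big).$$

**Evaluation.** Keep $j=\lfloor\log\theta\rfloor+1$. For fixed parameters, $Y$ is Gaussian under the auxiliary model. Its covariance has eigenvalues $e^j(e^{\sigma_i}+\zeta_t)$, where $\zeta_1\ge\dots\ge\zeta_\tau$ are the eigenvalues of $Z^\dagger Z$. The quadratic form in its exponent equals

$$e^{-j}\min_\Psi\big\{\|\Psi\|^2+\|S^{-1/2}(Y-\Psi Z)\|^2\big\},$$

which is at most $cT$ by (12). Consequently

$$-\log q\le\sum_{i=1}^m\Big[\sum_{t\le\tau}\log(e^{\sigma_i}+\zeta_t)+\sum_{i'<i}(\sigma_{i'}-\sigma_i)\Big]-\log p(\sigma)+cT(1+\log\theta)+\|W\|^2.$$

Weyl's inequality gives $\zeta_t\le T\theta e^{\alpha_t}$ for $t\le r$, and $\zeta_t=0$ for $t>r$. Up to $cT(1+\log\theta)$, the $i$th bracket is thus at most

$$\sum_{t\le r}\alpha_t+(\tau-r)^+\alpha_{r+i}+\sum_{i'<i}(\alpha_{r+i'}-\alpha_{r+i})=\sum_{t\le\tau}\alpha_{\min\{t,r+i\}}.$$

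The equality uses $\alpha_t=0$ for $t>\tau$. Taking expectations finishes the proof. ∎

### D. Optimization Over Power Levels

The terminals never observe anything that depends on $G_A$ or $G_B$. After dropping conditioning in (8), Lemma 1 therefore applies to both links. Let $a(u),b(u)$ count the entries of $\alpha,\beta$ above $u$. Let $\sigma^A,\sigma^B$ be the two rounded vectors. We use $\tau\le T$ and subtract (10). The block then contributes at most

$$\mathbb E\int_0^\infty\Big[f(a(u),b(u))+a(u)b(u)\mathbf 1\{u<\log(1/\delta)\}\Big]du+\mathsf H(\sigma^A)+\mathsf H(\sigma^B)+cT.\tag{13}$$

**Lemma 2.** Consider integers $0\le a\le\bar a$ and $0\le b\le\bar b$.

(i) The maximum of $f$ is $D_0$. At a maximizer $\kappa_A(a)=s_A$, except that on a tied link both $a=n_E+s_A$ and $a=n_E+s_A+1$ are optimal. The same holds for $B$.

(ii) The maximum of $ab+f$ is $D_1$. At a maximizer $\kappa_A(a)=\kappa_A(\bar a)$ and $\kappa_B(b)=\kappa_B(\bar b)$.

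*Proof.* (i) If $\kappa_A(a)=s$, then $\kappa_A(a)(T-a)\le s(T-n_E-s)$, with equality exactly when $s=0$ or $a=n_E+s$. Maximize this strictly concave quadratic over $0\le s\le\kappa_A(\bar a)$.

(ii) Increasing both $a$ and $b$ by one gains at least $a+b+1-\kappa_A(a)-\kappa_B(b)\ge1$. A maximizer thus has, say, $b=\bar b$. Increasing $a$ by one then gains at least $\bar b-\kappa_A(a)\ge0$. Hence $(\bar a,\bar b)$ is optimal, and a maximizer with $a<\bar a$ has $\kappa_A(a)=\bar b=\kappa_A(\bar a)$. ∎

Let $\Lambda$ be the measure of the set of $u\in(0,L)$ at which the integrand in (13) is below its maximum. Let $\Omega=(\max\{\alpha_1,\beta_1\}-L)^+$. The integrand is an integer and is at most $cT$. The integral is therefore at most

$$D_1L_1+D_0L_0-\Lambda+cT\Omega.\tag{14}$$

The deficit $\Lambda$ pays for the entropies in (13). For $i\le n_B$, the value $\alpha_{n_E+i}$ is the measure of $\{u:\kappa_A(a(u))\ge i\}$. By Lemma 2, $\sigma_i^A$ lies within $\Lambda+\Omega+1$ of a deterministic interval $I_i$. This interval is a single point, except that it has length $L_0$ when the link is tied and $i=s_A+1$.

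Bound $\mathsf H(\sigma^A_i)$ by the cross-entropy with the law on $\mathbb Z$ proportional to $\exp(-\mathrm{dist}(\cdot,I_i)/(n_A+n_B))$. Do the same for $B$, and add the $n_A+n_B$ bounds:

$$\mathsf H(\sigma^A)+\mathsf H(\sigma^B)\le\nu\log(1+L_0)+\mathbb E\Lambda+\mathbb E\Omega+c.\tag{15}$$

By (13)–(15), the block contributes at most $TR^*+cT(1+\mathbb E\Omega)$. Finally,

$$\Omega\le\frac{\|X_A\|^2+\|X_B\|^2}{T(1+P)},$$

so the average of $\mathbb E\Omega$ over blocks is at most 2. Substituting into (8) proves Theorem 1. ∎

## IV. Proof of Theorem 2

Switching off antennas beyond the first $T$ leaves $D_1,D_0,\nu$ unchanged. By symmetry we may therefore assume $n_B\le n_A\le T$. Since $R^*\le cL$, we may also assume that $P\ge1$ exceeds any given constant.

### A. Input Signals

A *staggered matrix with levels* $\alpha_1\ge\dots\ge\alpha_n\ge0$ is an $n\times T$ matrix

$$X=\mathrm{diag}\big(\sqrt{c_0e^{\alpha_i}}\big)\,\Xi,\qquad c_0=1/(4n_A^2).$$

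Here $\Xi_{it}=0$ for $t<i$, $\Xi_{ii}=1$, and the entries with $t>i$ are i.i.d. $\mathcal{CN}(0,1)$. Antenna $i$ thus sends a pilot at time $i$ and random symbols afterwards. The first $n$ columns form a unit triangular matrix $\Xi_1$. Its inverse has polynomial entries, so $\mathbb E\|\Xi_1^{-1}\|^2\le c$.

In this section $\alpha,\beta$ denote levels, extended by zeros, and $a(u),b(u)$ count them as before. Set

$$a_0=\min\{n_A,\ n_E+n_B,\ \lfloor(T+n_E)/2\rfloor\},\qquad b_0=\min\{n_B,\ \lfloor(T+n_E)/2\rfloor\}.$$

Terminal $A$ sends a staggered matrix $X_A$ whose first $a_0$ levels are $L$ and whose other levels are $L_1$. If its link is tied, it instead takes $\alpha_{a_0+1}=L_1+J_A$, with $J_A$ uniform on $\{0,\dots,\lfloor L_0\rfloor\}$.

Terminal $B$ forms an $n_B\times T$ staggered matrix $U$ with levels $\beta$ in the same way, using $b_0$ and $J_B$. It transmits $X_B$ and afterwards forms $V$, where

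$$X_B=KU,\qquad V=(K^{\mathsf T}+\varepsilon K')Y_B+W'',\qquad\varepsilon^2=e^{-L_1}.\tag{16}$$

The $n_B\times n_B$ matrices $K,K'$ and the matrix $W''$ are independent, standard, and fresh in each block. Both inputs have average power at most $P/2$. The matrix $K$ limits what the eavesdropper learns about $U$. The perturbation $\varepsilon K'$ removes from $V$ details of the fading that would be expensive to convey to $A$.

By Lemma 2, every realization of the levels satisfies

$$n_An_BL_1+\int_0^\infty f(a(u),b(u))\,du=D_1L_1+D_0L_0.\tag{17}$$

### B. Reconciliation and Secret-Key Generation

Write $O_A=(X_A,Y_A)$, $O_B=(Y_B,K)$ and $Z=(Z_A,Z_B,G_A,G_B)$. Then $V\to O_B\to(U,O_A,Z)$ is a Markov chain. Define

$$R_s=I(U;Y_A)-I(U;Z)+h(V|U,Z)-h(V|U,O_A),\qquad F=h(V|U,O_A)-h(V|O_B).$$

**Lemma 3.** Suppose $B$ can communicate reliably to $A$ at $R_c>0$ nats per block with power $P/2$. Then

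$$TC\ge\frac{R_s}{1+(F-I(U;Y_A))^+/R_c}.$$

*Proof.* We first allow public randomness, and remove it at the end.

A *stage* consists of $k$ blocks. Draw a public i.i.d. codebook of $2^\ell$ sequences $U^k$. Choose $\ell\log2=kI(U;Y_A)-o(k)$ so that the decoding error at $A$ vanishes. Terminal $B$ uses the codeword of a uniform index $M$. Averaged over the codebook, the blocks are i.i.d.

The strong functional representation lemma [18, Thm. 1] states the following. If $I=I(S;V)<\infty$, then $V$ can be represented as a function of $S$ and a variable $\Theta'$ independent of $S$, with $\mathsf H(V|\Theta')\le I+\log_2(I+1)+4$, all in bits. We apply it to $(O_B^k,V^k)$ and let $B$ generate $V^k$ in this way, with $\Theta'$ public. Given $\Theta'$, the variable $V^k$ is discrete.

Let $\Theta$ comprise $\Theta'$ and the codebook, and let $\omega=(M,V^k)$. Fano's inequality and the independence of $\Theta'$ give

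$$\mathsf H(\omega|\Theta,O_A^k)\le o(k)+\mathsf H(V^k|\Theta')-I(V^k;U^k,O_A^k)\le kF+o(k).\tag{18}$$

Also $I(M;Z^k|\Theta)\le kI(U;Z)$, and

$$\mathsf H(V^k|\Theta,M,Z^k)=I(V^k,\Theta';O_B^k|U^k,Z^k)\ge kI(V;O_B|U,Z).$$

Therefore

$$\mathsf H(\omega|\Theta,Z^k)\ge k(R_s+F)-o(k).\tag{19}$$

A *frame* consists of $j$ independent stages. By (18) and Slepian–Wolf coding, a hash of $j(kF+o(k))$ nats lets $A$ recover every $\omega$ in the frame, with vanishing error as $j\to\infty$.

We use $g$ frames. Terminal $B$ takes up to $j\ell$ bits of the hash of each frame and adds a public uniform pad modulo 2. It uses the result as bits of the indices $M$ in the next frame, and draws any remaining index bits afresh. Leftover hash bits, and the hash of the last frame, are sent at rate $R_c$ in additional blocks. The pads make the frames i.i.d. Terminal $A$ decodes backwards, since recovering one frame reveals the missing hash bits of the preceding one.

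Give the eavesdropper the pads and all bits sent in the additional blocks. Their total length is that of $g$ hashes. Her other information about the $\omega$'s consists of the i.i.d. variables $(\Theta,Z^k)$. Privacy amplification by universal hashing [19] extracts their conditional entropy less the number of disclosed nats. By (19), it yields a key of $gj(kR_s-o(k))$ nats. The number of blocks used is

$$gjk\big[1+(F-I(U;Y_A))^+/R_c+o(1)+O(1/g)\big].$$

Let $j\to\infty$, and then take $k$ and $g$ large.

By Markov's inequality, the power constraint holds with probability at least $1/2$ over the public randomness. The error probability, and the normalized leakage and entropy deficit of the key, tend to zero in probability. We can therefore fix one realization of the public randomness that meets all the requirements. ∎

### C. Entropy Estimates

The next two lemmas are proved in the Appendix. In both, all the listed matrices and noises are independent, and the noises are standard.

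**Lemma 4.** Let $X$ be staggered with fixed levels $\alpha$, and let $G$ be standard with $r\ge0$ rows. Let $H$ have $m$ i.i.d. circular Gaussian rows with covariance at least $\eta I$, where $0<\eta\le1$. Then

$$h(HX+W\mid GX+W',G)\ge\Gamma_{m,r}(\alpha;T)+mT\log\eta-cT.$$

**Lemma 5.** On a tied link, let $X$ be the staggered matrix above, with random level $L_1+J$ in row $j$. Let $Y=\Phi KX+W$, where $\Phi$ is standard and $K$ is either the identity or a square standard matrix.

(i) If $\Phi$ has at least $j$ rows, then $\mathsf H(J|Y)\le c$.

(ii) If $\Phi$ has $n_E$ rows, then $I(J;Y|\Phi,K)\le c$.

We first bound the five terms of $R_s$ and $F$ for fixed levels.

**1) The term $h(V|U,Z)$.** Condition further on $K,K',W''$. Since $\mathbb E\log|\det(K^{\mathsf T}+\varepsilon K')|^2\ge-c$, Lemma 4 gives

$$h(V|U,Z)\ge h(Y_B|Z_A,G_A)-cT\ge\Gamma_{n_B,n_E}(\alpha;T)-cT.\tag{20}$$

**2) The term $h(V|U,O_A)$.** Let a subscript 1 select the first $n_B$ columns. From $(U,O_A)$ one can compute $\hat V=(Y_{A,1}U_1^{-1})^{\mathsf T}X_A$. We have

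$$V-\hat V=\Delta X_A+(K^{\mathsf T}+\varepsilon K')W_B+W'',$$

where

$$\Delta=K^{\mathsf T}(H_{AB}-H_{BA}^{\mathsf T})+\varepsilon K'H_{AB}-(W_{A,1}U_1^{-1})^{\mathsf T}.$$

The matrix $\Delta$ is independent of $X_A$. The entries of $H_{AB}-H_{BA}^{\mathsf T}$ have variance $2(1-\rho)\le2\varepsilon^2$, and every level of $U$ is at least $L_1$. Hence $\mathbb E\|\Delta\|^2\le c\varepsilon^2$.

Given $X_A$, each row of $V-\hat V$ thus has second-moment matrix at most $c(I+\varepsilon^2X_A^\dagger X_A)$. Apply the Gaussian entropy bound, then Hadamard's inequality to $I+\varepsilon^2X_AX_A^\dagger$, and then Jensen's inequality. This gives

$$h(V|U,O_A)\le n_B\sum_{i\le n_A}(\alpha_i-L_1)+cT.\tag{21}$$

**3) The term $h(V|O_B)$.** Given $O_B$, the rows of $V$ are independent Gaussians with covariance $I+\varepsilon^2Y_B^\dagger Y_B$. Given $X_A$, the rows of $Y_{B,1}$ are i.i.d. Gaussians with covariance $I+X_{A,1}^\dagger X_{A,1}$. Since $X_{A,1}$ is triangular,

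$$h(V|O_B)\ge n_B\,\mathbb E\log|\det(\varepsilon Y_{B,1})|^2\ge n_B\sum_{i\le n_B}(\alpha_i-L_1)-c.\tag{22}$$

**4) The term $I(U;Y_A)$.** Condition on $K$ and apply Lemma 4 to $H_{BA}K$, with $r=0$ and $\eta=\min\{1,\|K^{-1}\|^{-2}\}$. This gives $h(Y_A)\ge\Gamma_{n_A,0}(\beta;T)-cT$. Given $U$, each row of $Y_A$ has second-moment matrix $I+n_BU^\dagger U$. As in (21), it follows that $h(Y_A|U)\le n_A\sum_i\beta_i+cT$. By (11),

$$I(U;Y_A)\ge\int_0^\infty b(u)(T-b(u))\,du-cT.\tag{23}$$

**5) The term $I(U;Z)=I(U;Z_B|G_B)$.** Fix $G_B$, and put $g=1+\|G_B\|$ and $m=\min\{n_E,n_B\}$. The singular value decomposition of $G_B$ shows that $Z_B$ is a degraded version of $Z'=g\tilde KU+W$, where $\tilde K$ is standard with $m$ rows. The profile $\beta'$ of $gU$ satisfies, for $i\le n_B$,

$$-\log\big(T\|\Xi_1^{-1}\|^2/c_0\big)\le\beta_i'-\beta_i\le\log\big(1+g^2\|\Xi\|^2/T\big).$$

The upper inequality bounds $\mathbb E\,\Gamma_{m,0}(\beta';T)$. The two together bound the entropy of the rounded profile by $cT(1+\log g)$. Lemma 1 with $r=0$ therefore gives

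$$h(Z')\le\Gamma_{m,0}(\beta;T)+cT(1+\log g).$$

Also $h(Z'|U)\ge m\log|\det U_1|^2\ge m\sum_i\beta_i-c$. Averaging over $G_B$,

$$I(U;Z)\le\int_0^\infty\min\{n_E,b(u)\}(T-b(u))\,du+cT.\tag{24}$$

**Random levels.** Bounds (21) and (22) hold after averaging over the levels. Bounds (20), (23) and (24) hold conditionally on $J_A$ and $J_B$, and $J_B$ is a function of $U$. Removing this conditioning adds

$$I(J_A;Y_B|Z_A,G_A)+I(J_B;Y_A)-I(J_B;Z_B|G_B)$$

to the lower bound on $R_s$.

If the link from $A$ is tied, then $n_E+n_B\ge a_0+1$, so Lemma 5(i) applies to the stacked output $(Z_A,Y_B)$. If the link from $B$ is tied, then $n_A\ge b_0+1$, so it applies to $Y_A$. Lemma 5(ii) applies to $Z_A$ and to $Z_B$. Each tied link thus adds at least $\log(1+L_0)-c$.

### D. Evaluation of the Rate

Combining (20), (21), (23) and (24) with (11) and (17) gives

$$R_s\ge TR^*-cT.$$

From (21) and (22),

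$$F\le n_B\,\mathbb E\int_{L_1}^L(a(u)-n_B)^+du+cT.$$

If this expectation is zero, then $F\le cT$. Otherwise $n_B\le a_0\le\lfloor(T+n_E)/2\rfloor$, so $b(u)=n_B$ for all $u<L$. In that case (23) gives $I(U;Y_A)\ge n_B(T-n_B)L-cT$, while $a(u)\le T$. In both cases $F-I(U;Y_A)\le cT$.

Finally, apply (23) to a single transmit antenna at level $L$. It shows that we can take $R_c=(T-1)L-cT$, which is at least $TL/4$ for large $P$. Lemma 3 now gives $C\ge(R^*-c)/(1+c/L)$. Since $R^*\le cL$, Theorem 2 follows. ∎

## V. Proof of Theorem 3

*Upper bound.* Let $T_A$ be the number of nonzero columns of $X_A$. Then $X_B$ has at most $T_B=T-T_A$ nonzero columns. Using these values in Lemma 1 replaces the integrand of (13) by

$$ab+\kappa_A(a)p+\kappa_B(b)q,\qquad p=T_A-a,\quad q=T_B-b.\tag{25}$$

We maximize (25) over nonnegative integers with $a+b+p+q=T$, $a\le n_A$ and $b\le n_B$. Moving one unit from $p$ to $b$ gains at least $a-\kappa_A(a)$, which is positive if $a\ge1$. Moving one unit from $p$ to $a$ gains at least $b-\kappa_A(a)$. Symmetric statements hold for $q$.

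The maximum is positive. A maximizer with $a=0$ would have $b,q\ge1$, and could be improved by moving a unit from $q$ to $a$. Hence, by symmetry, $a,b\ge1$ at every maximizer.

At a maximizer with $p>0$, the two moves force $b=n_B$, and then either $a=n_A$ or $\kappa_A(a)=n_B$. Every maximizer therefore has $\kappa_A(a)=\kappa_A(\min\{n_A,T_A\})$, and similarly for $B$. Moreover, a maximizer with the largest $a+b$ has either $p=q=0$ or $(a,b)=(n_A,n_B)$. Since $\kappa_A(n_A)\ge\kappa_B(n_B)$, the maximum is $D_{HD}$.

The argument of (14) and (15) now applies, with each $I_i$ a single point determined by $T_A$. Describing $T_A$ adds at most $2\log(T+1)$ to the two entropies. This proves the upper bound.

*Lower bound.* If $T\le n_A+n_B$, take a maximizing pair with $a+b=T$ and $a\ge b$. Otherwise take $(a,b)=(n_A,n_B)$. Keep only these antennas. Use the scheme of Section IV with all levels equal to $L$, letting $B$ transmit for $b$ slots and $A$ for the other $T-b$.

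Estimates (20)–(24) hold with these lengths in place of $T$. They give $R_s\ge D_{HD}L-cT$ and $F\le cT$. Only $B$ transmits in the additional blocks of Lemma 3, so that lemma completes the proof. ∎

## VI. Proof of Proposition 1

For independent non-adaptive inputs, the key rate per block is at most $I(X_A,Y_A;X_B,Y_B|Z)$ [6], [7]. This quantity equals

$$I(Y_A;Y_B|X_A,X_B)+I(X_A;Y_B|Z_A,G_A)+I(X_B;Y_A|Z_B,G_B).$$

By (9) and Jensen's inequality, the first term is at most $ab(L_1+\log T)$.

Conditioning on the independent matrix $H_{AB}$ can only increase the second term. The pilot slots then contribute nothing. Each other slot has input covariance at most $TP\,I_a$. By the Gaussian bound on conditional entropy, it contributes a pre-log of at most

$$\min\{a,n_B+n_E\}-\min\{a,n_E\}=\kappa_A(a).$$

The third term is symmetric, and (7) follows.

For $0<\gamma<1$, expressions (6) and (7) agree only if a single pair maximizes both $f$ and $ab+f$. In the stated range, Lemma 2(ii) shows that $(\bar a,\bar b)$ is the only maximizer of $ab+f$. It has $\kappa_A(\bar a)>\lceil(T-n_E)/2\rceil$, so by Lemma 2(i) it does not maximize $f$. ∎

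## VII. Conclusion

Expression (5) gives the secret-key capacity of the reciprocal MIMO block-fading channel to within a constant. It also describes how to signal. The terminals should probe as many spatial dimensions as possible up to the power at which reciprocity fails. Above that power they should use only the number of antennas that is best for randomness sharing.

We have not optimized the constant. The result is uninformative where the capacity is bounded, as at low SNR, or for single antennas with fixed $\rho<1$, where [1], [2] give finer bounds. Other questions not settled here are half-duplex operation with imperfect reciprocity, and an eavesdropper who hears only the superposition of two simultaneous transmissions.

## Appendix: Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* Let $\tilde H$ be standard with $m$ rows, let $\Sigma\succeq0$, and let $v>0$. We claim that

$$\mathbb E\log\det(vI+\tilde H\Sigma\tilde H^\dagger)\ge\sum_{i\le m}\log\max\{v,\lambda_i(\Sigma)\}-c.\tag{26}$$

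To see this, diagonalize $\Sigma$. Bound $\det(I+\Sigma^{1/2}\tilde H^\dagger\tilde H\Sigma^{1/2}/v)$ below by the principal minor of the second summand on the indices $i\le m$ with $\lambda_i>v$. This minor is $\prod(\lambda_i/v)$ times a Wishart determinant, whose logarithm is integrable.

Put $p_i=c_0e^{\alpha_i}$ for $i\le n$, and $p_i=0$ otherwise. Expand the entropy in the lemma over columns. In the $t$th term, condition further on the other columns of $X$ and of the noises, and on the columns $H_{<t}$ of $H$ with index below $t$. Because $X$ is triangular, these determine the earlier outputs. The term is therefore at least $h(y(t)|H_{<t},z(t),G)$.

Given $(z(t),G)$, the random entries of $x(t)$ are Gaussian. Their covariance $\Sigma$ is $\mathrm{diag}(p_i:i<t,\ i\le n)$ minus a positive semidefinite matrix of rank at most $r$. Hence $\lambda_i(\Sigma)\ge p_{r+i}$ whenever $r+i<t$. The vector $y(t)$ is then conditionally Gaussian, with covariance at least

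$$(1+\eta p_t)I+H_{<t}\Sigma H_{<t}^\dagger.$$

Whitening the rows of $H_{<t}$ leaves each eigenvalue of $\Sigma$ at least $\eta$ times its original value. By (26), the $t$th term is at least $\sum_{i\le m}\alpha_{\min\{t,r+i\}}+m\log\eta-c$. Summing over $t$ proves the lemma. ∎

*Proof of Lemma 5.* On a tied link we have $T\le c$ and $j>n_E$, and the first $j-1$ levels equal $L$.

(i) Let $Y_j,X_j$ be the leading $j\times j$ blocks of $Y,X$. Let $\Sigma$ be the Gram matrix of the first $j$ columns of $K$. Given $(X,K)$, the rows of $Y_j$ are i.i.d. Gaussian with covariance $I+X_j^\dagger\Sigma X_j$. Therefore

$$\log|\det Y_j|^2=\log|\det X_j|^2+\log\det\big(\Sigma+(X_jX_j^\dagger)^{-1}\big)+\log|\det\Phi'|^2,$$

where $\Phi'$ is standard. The first term on the right is $J$ plus a known number. The other two have mean absolute value at most $c$, because $\mathbb E\|X_j^{-1}\|^2\le c$. The integer $J$ can thus be estimated from $Y$ with mean absolute error at most $c$, which gives $\mathsf H(J|Y)\le c$.

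(ii) Reveal all rows of $X$ other than the first $n_E$ and the $j$th. They are independent of $J$, so this cannot reduce the information. Let $\Phi_1$ be the first $n_E$ columns of $\Phi K$, and let $\phi$ be its $j$th column.

Nothing before time $j$ depends on $J$. From time $j$ onward, the first $n_E$ antennas send independent $\mathcal{CN}(0,c_0e^L)$ symbols, while antenna $j$ has power at most $c_0e^L$. Treating the former as Gaussian noise gives

$$I(J;Y|\Phi,K)\le T\,\mathbb E\log\big(1+\|\Phi_1^{-1}\phi\|^2\big)\le c.\qquad∎$$
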